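\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
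\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Tree modules for imaginary roots]{Spanning trees and tree modules
for imaginary roots of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel asked whether every positive root of a quiver is the dimension
vector of a tree module, and of more than one if the root is imaginary.
We answer both questions affirmatively, in characteristic zero, for all
loop-free quivers with at most three vertices and for all loop-free
quivers with no full subquiver of type $A_3$. The orientation is
arbitrary and the roots need not be Schur roots. The tree modules come
from spanning trees of graphs attached to the fundamental roots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Roots and tree modules}
Let $\Gamma$ be a finite quiver without loops and let $\kappa$ be an
algebraically closed field of characteristic zero. By Kac's theorem
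\cite{kac}, the dimension vectors of the indecomposable representations
of $\Gamma$ are the positive roots. The theorem does not produce
matrices for these representations. An indecomposable representation of
total dimension $n$ has at least $n-1$ non-zero matrix entries in any
basis, and it is called a \emph{tree module} if this bound is attained.
Ringel \cite[Problem 9]{ringel-problems} posed the following problem
(see also the introduction of \cite{ringel-kronecker}).

\begin{quote}
Show that every positive root is the dimension vector of a tree module,
and that every positive imaginary root is the dimension vector of at
least two non-isomorphic tree modules.
\end{quote}

Most of what is known concerns \emph{Schur roots}, those for which the
general representation is indecomposable. Ringel
\cite{ringel-exceptional} treated real Schur roots. Weist
\cite{weist-tree} treated imaginary Schur roots of acyclic quivers, and
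gave constructions that reach certain other roots. The problem was solved
for the generalized Kronecker quivers in \cite{weist-kronecker}, and
again in \cite{ringel-kronecker}. With three vertices, roots that are not
Schur are already a serious obstacle. Wiedemann \cite{wiedemann1} settled
the real roots of one family of such quivers, and Franzen and Weist
\cite{fw-schur} studied how to construct indecomposables for non-Schur
roots of acyclic quivers with three vertices. For the relation with Kac
polynomials and normal forms see \cite{kinser,kinser-weist}.

\subsection{Imaginary roots}
We solve Ringel's problem for all positive roots of $\Gamma$
(Theorem~\ref{thm:main}) in each of the following cases:
\begin{enumerate}
\item $\Gamma$ has at most three vertices;
\item $\Gamma$ has no full subquiver of type $A_3$.
\end{enumerate}
Call an edge \emph{simple} if no other edge has the same endpoints. The
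second case contains every quiver in which no two simple edges meet. It
also contains every quiver in which any two vertices are adjacent,
whatever the multiplicities. Oriented cycles are allowed.

For an arbitrary quiver we obtain two tree modules for every root in the
Weyl group orbit of a fundamental root $\bv$, provided that no full
subquiver of type $A_3$ in the support of $\bv$ contains a local maximum
of $\bv$ (Theorem~\ref{thm:local}). For the orbits of vectors with
coordinates $0$ and $1$ we count the tree modules exactly
(Corollary~\ref{cor:count}).

We do not solve Ringel's problem for all quivers. In particular our
method says nothing about imaginary roots when $\Gamma$ is itself a tree;
see \S\ref{ss:limit}.

\subsection{Torus orbits and graphs}
Torus orbits are linked to spanning trees in work of Gunnells, Letellier and Rodriguez
Villegas \cite{glv}. To compute Kac polynomials of supernova quivers they
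put representations in echelon form, after which only a torus acts. The
remaining coordinates are the edges of a graph built from a tuple of
permutations. Indecomposability becomes connectedness, and the count is
governed by spanning trees.

Graphs appear twice in our proof. In \S\ref{sec:graphs} we build, from a tuple of
injections, a connected graph attached to a fundamental root $\bv$.
Cutting it down to a tree gives a \emph{real} root of the universal cover
of $\Gamma$ lying over the \emph{imaginary} root $\bv$. Such a lift can
be moved along the whole Weyl group orbit of $\bv$. In
\S\ref{sec:real} we use echelon forms and the action of the diagonal
torus to find a tree basis for the indecomposable belonging to any real
root of the cover. We know no published reference for this step, so we
prove it in full.

Thin trees on the universal cover were combined with reflections by
Ringel \cite{ringel-kronecker} for Kronecker quivers. There each vertex
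is a sink or a source, so reflection functors are available. In general
they are not, and universal extension functors do not reach all real
roots either \cite{wiedemann2}. This is why we reflect only dimension
vectors, and construct the basis afterwards. Lifts of roots to covering
quivers are also used in \cite{fw-one}.

\section{Quivers and their universal covers}

\subsection{Generalities}

Let $I$ be the set of vertices of $\Gamma$. An arrow $a$ goes from $t(a)$
to $h(a)$, and $n_{ij}$ is the number of arrows between $i$ and $j$ in
either direction. A full subquiver of type $A_3$ is a triple of distinct
vertices with $n_{ij}=n_{jk}=1$ and $n_{ik}=0$.

\subsubsection{Roots}
Give $\Z^I$ the symmetric form with $(\be_i,\be_i)=2$ and
$(\be_i,\be_j)=-n_{ij}$ for $i\ne j$. The Weyl group is generated by the
reflections $s_i(\bv)=\bv-(\bv,\be_i)\be_i$. The \emph{real roots} are
the conjugates of the $\be_i$. A real root $\bv$ is indivisible, is
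either positive or negative, and satisfies $(\bv,\bv)=2$.

A \emph{fundamental root} is a non-zero vector $\bv\in\Z_{\ge0}^I$ with
connected support such that
\begin{equation}\label{eq:fund}
2v_i\le\sum_k n_{ik}v_k\qquad(i\in I).
\end{equation}
The \emph{positive imaginary roots} are the conjugates of the fundamental
roots. An indecomposable representation of dimension $\bv$ exists if and
only if $\bv$ is a positive root, and it is unique up to isomorphism when
$\bv$ is real \cite{kac}.

\subsubsection{Representations}
Fix $E=\bigoplus_iE_i$ with $\dim E_i=v_i$, and put
\[
\Rep=\bigoplus_a\Hom(E_{t(a)},E_{h(a)}),\qquad
G=\prod_i\GL(E_i),\qquad \g=\bigoplus_i\End(E_i).
\]
We regard elements of $\g$, and the components $x_a$ of $x\in\Rep$, as
operators on $E$. Products such as $\theta x$ and $[\theta,x]$, for
$\theta\in\g$, are taken componentwise. The representation $M=(E,x)$ has
$\End M=\{\theta\in\g\mid[\theta,x]=0\}$.

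Choose a basis of each $E_i$. The \emph{coefficient graph} of $x$ has the
basis vectors as vertices, and one edge for each non-zero entry of each
matrix $x_a$. It is connected if $M$ is indecomposable. Thus $M$ is a
tree module if it is indecomposable and its coefficient graph is a tree
for some choice of bases. After rescaling the basis vectors, all non-zero
entries are then equal to $1$.

\subsection{Real lifts}\label{ss:lifts}

We may assume $\Gamma$ connected. Let $\pi\colon\tG\to\Gamma$ be its
universal cover. This is a locally finite tree with a free group of deck
transformations. All vectors and representations on $\tG$ have finite
support, and a root of $\tG$ means a root of a finite subtree.

Summing over the fibres of $\pi$ defines a push-down $\pi_*$ of vectors
and of representations. It does not change coefficient graphs. We use
the following result of Gabriel \cite[Lemma 3.5]{gabriel}.

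\begin{lemma}\label{lem:gabriel}
Let $M$ and $M'$ be indecomposable representations of $\tG$. Then
$\pi_*M$ is indecomposable, and $\pi_*M\simeq\pi_*M'$ if and only if $M'$
is isomorphic to a translate of $M$ by a deck transformation.
\end{lemma}

To apply \cite{gabriel} one factors out all sufficiently long paths. The
deck group is torsion free, so no non-trivial element preserves a
non-empty finite support. Hence it acts freely on isomorphism classes of
indecomposables, as required there.

\begin{definition}
A \emph{lift} of a positive root $\bv$ is a root $\tilde\bv$ of $\tG$
with $\pi_*\tilde\bv=\bv$. It is a \emph{real lift} if $\tilde\bv$ is a
real root. Two lifts are \emph{equivalent} if they differ by a deck
transformation.
\end{definition}

A lift is positive, since its push-down is.

\begin{lemma}\label{lem:weyl}
If two positive roots are conjugate under the Weyl group, there is a
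bijection between their lifts that preserves equivalence and takes real
lifts to real lifts.
\end{lemma}

\begin{proof}
The vertices over $i$ are pairwise non-adjacent, because $\Gamma$ has no
loops. So their reflections commute, and
$\tilde s_i=\prod_{\pi(u)=i}s_u$ is a well-defined involution on finitely
supported vectors. It preserves roots and real roots, and commutes with
deck transformations. Since $\pi$ is a covering,
\[
\sum_{\pi(u)=i}(\tilde\bv,\be_u)=(\pi_*\tilde\bv,\be_i).
\]
Therefore $\pi_*\tilde s_i=s_i\pi_*$, and the lemma follows.
\end{proof}

\section{Tree modules from real lifts}\label{sec:real}

\subsection{Preliminaries}

\subsubsection{Echelon forms}
Let $0=E^0\subset E^1\subset\dots\subset E^r=E$ be a chain of $I$-graded
subspaces. Let $P\subset G$ be its stabilizer and $\p$ the Lie algebra of
$P$. Put
\begin{equation}\label{eq:W}
W=\{w\in\Rep\mid w_aE^k\subset E^{k-1}\text{ for all $a$ and all $k\ge1$}\}.
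\end{equation}
The next proof normalizes one coordinate at a time, as in Belitskii's
algorithm \cite{sergeichuk}. As in \cite{glv}, the stabilizer in the
torus is read off from a graph.

\begin{proposition}\label{prop:echelon}
Suppose that $P$ has an open orbit $O$ in $W$. Then, in a homogeneous
basis adapted to the chain, some point of $O$ has a forest as its
coefficient graph.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be the basis, and let $T\subset B\subset P$ be the
diagonal and upper triangular subgroups of $G$. The space $W$ is spanned
by matrix units $e_s\mapsto e_t$ with $t<s$, each belonging to an arrow.
Order them by increasing $s-t$. Let $z_1,\dots,z_m$ be the corresponding
coordinates, and let $\chi_1,\dots,\chi_m$ be the weights of the matrix
units, viewed as characters of $B$. Each subspace
$W_k=\{z_1=\dots=z_k=0\}$ is $B$-stable.

Record which coordinates of a point are non-zero by a word in
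$\{0,1\}^m$, and choose $x\in O$ with lexicographically least word. Call
$k$ an \emph{edge} if $z_k(x)\ne0$. Put
\[
H_k=\{h\in B\mid hx\in x+W_k\},\qquad O_k=O\cap(x+W_k),\qquad
Z_k=B\cdot O_k .
\]
Then $Z_k$ is the preimage in $O$ of the $B$-orbit of $x$ in $W/W_k$, so
$Z_k\simeq B\times^{H_k}O_k$. We prove by induction on $k$ that
\begin{enumerate}
\item[(a)] the edges $l\le k$ form a forest;
\item[(b)] $\chi_l$ is trivial on $H_k$ for every edge $l\le k$;
\item[(c)] $Z_k$ is closed in $O$.
\end{enumerate}
The case $k=0$ is clear. Assume the statements for $k-1$.

Let $S\subset T$ be the common kernel of the $\chi_l$ for the edges
$l<k$. By (b) we have $H_{k-1}=SU$, where $U$ is the group of unipotent
elements of $H_{k-1}$. Consider the affine line $(x+W_{k-1})/W_k$, with
coordinate $z_k$. The group $S$ acts on it by multiplication by $\chi_k$.
The group $U$ acts by translations, hence trivially or transitively.
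Moreover $Z_k$ is the $B$-saturation of the set of $x'\in O_{k-1}$ for
which $z_k(x')$ lies in the $H_{k-1}$-orbit of $z_k(x)$.

If $z_k(x)=0$, this orbit is $\{0\}$ or the whole line. This gives (c),
and (a) and (b) are unchanged.

Suppose $z_k(x)\ne0$. By minimality of $x$, the function $z_k$ has no
zero on $O_{k-1}$. So $U$ acts trivially on the line. If the edge $k$
closed a cycle with earlier edges, $\chi_k$ would be trivial on $S$. Then
$z_k$ would extend from $O_{k-1}$ to a $B$-invariant regular function on
$Z_{k-1}$. Pulling back by $p\mapsto px$ and using (c), we would get a
regular function on a closed subvariety of the projective variety
$B\backslash P$. It would take finitely many values. This is impossible,
because $O_{k-1}$ is open and non-empty in $x+W_{k-1}$. Hence (a) holds.

It follows that $\chi_k(S)=\kappa^\times$. The orbit of $z_k(x)$ is then
$\kappa^\times$, so $Z_k=Z_{k-1}$ and (c) holds. Finally, an element
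$h\in H_k$ multiplies $z_k(x)\neq0$ by $\chi_k(h)$ and also fixes it.
This proves (b).
\end{proof}

\subsubsection{Conormal spaces}
Identify $\Rep^*$ with $\bigoplus_a\Hom(E_{h(a)},E_{t(a)})$ by
$\langle y,w\rangle=\sum_a\tr(y_aw_a)$. The moment map
$\mu(x,y)=\sum_a(x_ay_a-y_ax_a)\in\g$ satisfies
\begin{equation}\label{eq:moment}
\langle y,[\theta,x]\rangle=\tr(\theta\,\mu(x,y))\qquad(\theta\in\g).
\end{equation}
For $M=(E,x)$ put
\[
N(M)=\{\eta\in\Rep^*\mid\mu(x,\eta)=0\}=[\g,x]^\perp .
\]
This is an $\End M$-bimodule. Let $R(M)$ be the non-unital algebra of
operators on $E$ generated by all the $x_a$ and all the $\eta_a$ with
$\eta\in N(M)$.

\subsection{Real roots}

The first paragraph of the next proof is Crawley-Boevey's lifting
argument \cite[\S3]{cb}.

\begin{lemma}\label{lem:nilpotent}
Let $M$ be an indecomposable representation of an acyclic quiver whose
dimension vector $\bv$ is a real root. Then $R(M)$ is nilpotent.
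\end{lemma}

\begin{proof}
Write $N=N(M)$ and $\End M=\kappa\oplus J$, where $J$ is the radical.
Since $\bv$ is indivisible, there is $\lambda\in\Z^I$ with
$\lambda\cdot\bv=0$ and $\lambda\cdot\bu\neq0$ for all $0\le\bu\le\bv$
other than $0$ and $\bv$. View $\lambda$ as a central element of $\g$.
Then $\tr(\lambda\theta)=0$ for all $\theta\in\End M$. By
\eqref{eq:moment} there is a $y$ with $\mu(x,y)=\lambda$. If a graded
subspace of dimension $\bu$ is stable under $x$ and $y$, taking traces
gives $\lambda\cdot\bu=0$. So by Schur's lemma only the scalars in $\g$
commute with both $x$ and $y$.

Since $(\bv,\bv)=2$ we have $\dim\g-\dim\Rep=1$, and hence
$\dim N=\dim J$. For $k\ge1$, the unipotent group $1+J\otimes\Mat_k$ acts
by conjugation on the affine space
\[
\{y'\mid\mu(x\otimes1,y')=\lambda\}=y\otimes1+N\otimes\Mat_k .
\]
The stabilizer of $y\otimes1$ is trivial, so its orbit has full
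dimension. Orbits of unipotent groups on affine varieties are closed
\cite[Proposition 2.4.14]{springer}. The action is therefore transitive.

Let $f$ be a non-empty product of generators of $R(M)$. We claim that $f$
is nilpotent. If only the $x_a$ occur, this holds because the quiver is
acyclic. Otherwise let $\eta^1_{a_1},\dots,\eta^k_{a_k}$ be the other
factors, from left to right, with $\eta^t\in N$. For
$y'\in\Rep^*\otimes\Mat_k$, let $F(y')$ be the product obtained from $f$
by replacing $x_a$ by $x_a\otimes1$ and $\eta^t_{a_t}$ by $y'_{a_t}$. Put
\[
\eta=\sum_{t\in\Z/k}\eta^t\otimes\varepsilon_{t,t+1},
\]
where the $\varepsilon_{s,t}$ are the matrix units of $\Mat_k$. By
transitivity, the characteristic polynomial of $F(y\otimes1+s\eta)$ does
not depend on $s\in\kappa$. Dividing this matrix by $s^k$ and letting
$s\to\infty$ shows that $F(\eta)$ is nilpotent. But $F(\eta)$ is block
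diagonal, and its first block is $f$. This proves the claim.

By Levitzki's theorem \cite[Theorem 2.1.7]{rr}, a multiplicative
semigroup of nilpotent matrices is strictly triangular in a suitable
basis. Hence $R(M)$ is nilpotent.
\end{proof}

We now remove part of $M$ at one vertex. This resembles the construction
of the crystal operators in \cite{ks}, except that we use all conormal
vectors at once.

\begin{lemma}\label{lem:flag}
Let $M=(E,x)$ be a representation with $R(M)$ nilpotent. Then there is a
chain of graded subspaces of $E$, stable under $\End M$, such that
$x\in W$ and $[\p,x]=W$ in the notation of \eqref{eq:W}.
\end{lemma}

\begin{proof}
We use induction on $\dim E$, and may assume $E\ne0$. Write $N=N(M)$.
The subspace $R(M)E$ is graded, proper and stable under $\End M$. Choose
a vertex $i$ at which it differs from $E$. Let $\In$ and $\Out$ be the
sets of arrows ending and starting at $i$, and put
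\[
D=\sum_{a\in\In}\im x_a,\qquad
E'_i=(R(M)E)_i=D+\sum_{\eta\in N,\ a\in\Out}\im\eta_a .
\]
With $E'_j=E_j$ for $j\ne i$, this defines a proper subrepresentation
$M'=(E',x')$ which is stable under $\End M$. Let $L$ be the space of
$w\in\Rep$ vanishing on $E'$. Such a $w$ has $w_a=0$ for $a\notin\Out$.

\smallskip
\emph{Step 1: each $w\in L$ has the form $[\theta,x]$, and any such
$\theta$ restricts to an endomorphism of $M'$.}
For $w\in L$ and $\eta\in N$ we have $w_a\eta_a=0$ for all $a$. Hence
\begin{equation}\label{eq:left}
\langle\eta,\theta w\rangle=0\qquad(\theta\in\g).
\end{equation}
In particular $L\subset N^\perp=[\g,x]$. Let $w=[\theta,x]$ and
$w'=[\theta',x]$ be elements of $L$. Pair the identity
\[
[\theta'\theta,x]=\theta'w+w'\theta
\]
with $\eta\in N$. By \eqref{eq:left} we get
$\langle\eta,w'\theta\rangle=0$. As $w'\in L$ is arbitrary, $\theta$ maps
$\im\eta_a$ into $E_i'$ for each $a\in\Out$. Also $\theta$ commutes with
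$x_a$ for $a\in\In$, so it preserves $D$. Thus $\theta$ preserves $E'$.
It commutes with $x'$ because $w$ vanishes on $E'$.

\smallskip
\emph{Step 2: $R(M')$ is nilpotent.}
Write $E_i=E_i'\oplus C$ and define
\[
\ev\colon N(M')\to\Hom(C,E_i'/D),\qquad
\ev(\eta')=\sum_{a\in\Out}\eta'_ax_a|_C\bmod D .
\]
Elements of $N$ restrict to elements of $N(M')$. Let $N'$ be the space of
these restrictions. To extend $\eta'\in N(M')$ to an element of $N$, one
must define $\eta_a|_C$ for $a\in\In$, subject to the single condition
\[
\sum_{a\in\In}x_a\eta_a|_C=\sum_{a\in\Out}\eta'_ax_a|_C .
\]
So $N'=\ker\ev$. Since $\End M'$ preserves $D$, it follows that $N'$ is a
left $\End M'$-module.

Let $\eta\in N$ restrict to $\eta'$, and let $w=[\theta,x]\in L$. By
Step 1 we have $\eta'\theta\in N(M')$. The map
$\sum_{a\in\Out}\eta_ax_a$ has image in $D$, so
\[
\ev(\eta'\theta)=\sum_{a\in\Out}\eta_a(x_a\theta+w_a)|_C
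=\sum_{a\in\Out}\eta_aw_a|_C\bmod D .
\]
By the definition of $E_i'$, these maps span $\Hom(C,E_i'/D)$ as $\eta$
and $w$ vary. Hence $N(M')$ is spanned by $N'\cdot\End M'$.

Consider a product of $l$ factors of the form $x'_a$ or $\eta'_a\theta$,
with $\eta'\in N'$ and $\theta\in\End M'$. Move each $\theta$ to the
right past the $x'_a$, and absorb it into the next element of $N'$ if
there is one. The result is the restriction of a product of $l$
generators of $R(M)$, multiplied on the right by an endomorphism of $M'$.
It vanishes for large $l$.

\smallskip
\emph{Step 3.}
By induction $M'$ has a chain as in the statement, with associated spaces
$\p'$ and $W'$. Add $E$ at the top. The new chain is stable under
$\End M$, and $x\in W$. Restriction to $E'$ maps $\p$ onto $\p'$, and
maps $W$ to $W'$ with kernel $L$. So $[\p,x]$ maps onto $W'$. It contains
$L$ by Step 1, because $\End M'\subset\p'$. Hence $[\p,x]=W$.
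\end{proof}

\begin{proposition}\label{prop:lifts}
Let $\bv$ be a positive root of $\Gamma$. Every real lift of $\bv$
determines a tree module of dimension $\bv$, and inequivalent real lifts
determine non-isomorphic tree modules.
\end{proposition}

\begin{proof}
A real lift is a positive real root of a finite subtree of $\tG$. Let
$M=(E,x)$ be the corresponding indecomposable. By Lemmas
\ref{lem:nilpotent} and \ref{lem:flag}, there is a chain for which the
$P$-orbit of $x$ is open in $W$. By Proposition~\ref{prop:echelon}, the
coefficient graph of $M$ in some basis is a forest. It is connected, so
$M$ is a tree module. Now apply Lemma~\ref{lem:gabriel}.
\end{proof}

\section{Graphs attached to fundamental roots}\label{sec:graphs}

\subsection{Graphs and real lifts}

\begin{definition}
A \emph{$\bv$-graph} is a finite graph $K$, possibly with multiple edges,
with the following additional data.
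\begin{enumerate}
\item Its vertex set is a disjoint union of sets $X_i$, $i\in I$.
\item Its edges are labelled by arrows of $\Gamma$. The edges labelled
$a$ form a partial matching between $X_{t(a)}$ and $X_{h(a)}$.
\item Some vertices are called \emph{heavy}. They are pairwise
non-adjacent and each has degree exactly $3$.
\end{enumerate}
We require that $X_i$ have $v_i$ elements when heavy vertices are counted
twice.
\end{definition}

\begin{lemma}\label{lem:cut}
If there is a connected $\bv$-graph containing a cycle, then $\bv$ has
two inequivalent real lifts.
\end{lemma}

\begin{proof}
First let $K$ be a $\bv$-graph that is a tree. By (2) the map
$K\to\Gamma$ is locally injective, so it lifts to an embedding in $\tG$.
The indicator vector of a finite subtree is a real root, since leaves can
be removed one at a time by reflections. Reflecting at each heavy vertex
changes its coordinate from $1$ to $3-1=2$. We obtain a real lift of
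$\bv$ with support $K$. Equivalent lifts have isomorphic supports, as
labelled graphs over $\Gamma$.

Now let $K$ be connected and let $e$ be an edge on a cycle. We \emph{open}
$e$ as follows. If neither end of $e$ is heavy, delete $e$. If $e$ has a
heavy end $u\in X_i$, replace $u$ by two vertices of $X_i$ that are not
heavy. One of them is incident with $e$, and the other with the remaining
two edges at $u$. In both cases we get a connected $\bv$-graph whose
first Betti number is smaller by one.

We may therefore assume that $K$ has exactly one cycle. Choose a vertex
$u\in X_i$ on it, heavy if possible. The two edges of the cycle at $u$
have distinct labels $a$ and $a'$. Opening one or the other gives two
trees. If $u$ is not heavy, they have different numbers of edges labelled
$a$. If $u$ is heavy, they have different numbers of leaves in $X_i$
whose edge is labelled $a$. So the two lifts are inequivalent.
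\end{proof}

\subsection{Constructing the graphs}\label{ss:construction}

A vertex $i$ in the support of $\bv$ is a \emph{local maximum} if
$v_i\ge v_k$ for all neighbours $k$ of $i$.

\begin{proposition}\label{prop:graph}
Let $\bv$ be a fundamental root. Assume that no full subquiver of type
$A_3$ in its support contains a local maximum. Then there is a connected
$\bv$-graph containing a cycle.
\end{proposition}

\begin{proof}
Replace $\Gamma$ by the support of $\bv$. Choose a total order $\prec$ on
$I$ such that $k\prec l$ implies $v_k\le v_l$. Call a vertex a
\emph{summit} if it is greater than all its neighbours. Summits are local
maxima, and no two of them are adjacent. A neighbour $k$ of $l$ is
\emph{simple} if $n_{kl}=1$ and \emph{multiple} otherwise.

We take $X_l=\Z/v_l$, except at certain summits in Case 3 below. For each
arrow joining vertices $k\prec l$ we choose an injection $X_k\to X_l$,
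whose graph is the set of edges with that label. It suffices to arrange
that
\begin{equation}\label{eq:goal}
\begin{gathered}
\text{for each summit $i$, the set $X_i$ lies in a single}\\
\text{component of $K$, and this component has a cycle.}
\end{gathered}
\end{equation}
Indeed, every other $X_k$ injects into some $X_l$ with $l\succ k$. By
descending induction each $X_k$ then lies in a single component. As
$\Gamma$ is connected, so is $K$.

\smallskip
\emph{Three operations.}
To choose the injections into $X_l=\Z/n$ we use an integer counter $c$,
initially $0$. Non-negative integers will be called \emph{positions},
and stand for their classes in $X_l$. Represent the elements of $X_k$ by
$z=1,\dots,v_k$, where $v_k\le n$.
\begin{itemize}
\item To \emph{anchor} an arrow, use $z\mapsto c+z-1$ and leave $c$
unchanged.
\item To \emph{append} an arrow, use $z\mapsto c+z$ and then increase $c$
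by $v_k$.
\item To \emph{thread} a neighbour $k$ with $m\ge2$ arrows, anchor one of
them and append the others. This increases $c$ by
$(m-1)v_k\ge mv_k/2$.
\end{itemize}
We maintain the property that the positions $0,\dots,c$ lie in one
component. Appending preserves this if $X_k$ already lies in that
component. Threading always preserves it, and brings $X_k$ into the
component, because the first two arrows join $z$ to both $c+z-1$ and
$c+z$.

In both operations the edges can be added one at a time, so that each new
position is joined to a vertex already in the component. Suppose that the
counter reaches $n$. Then all of $X_l$ lies in the component, and the
edge arriving at position $n\equiv0$ closes a cycle. So to prove
\eqref{eq:goal} we need the final counter at each summit $i$ to be at
least $|X_i|$.

If $l$ is not a summit, and is not treated together with a summit in
Case 3, we thread its smaller multiple neighbours. We choose the other
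injections into $X_l$ arbitrarily. Now let $i$ be a summit.

\smallskip
\emph{Case 1: $i$ has no simple neighbour.}
Thread all its neighbours. By \eqref{eq:fund} the final counter is at
least $v_i$.

\smallskip
In the remaining cases let $j$ be the greatest simple neighbour of $i$,
and put $b=v_j$. The hypothesis on $A_3$ has two consequences. Every
other simple neighbour of $i$ is adjacent to $j$. Every simple neighbour
of $j$ other than $i$ is adjacent to $i$.

\smallskip
\emph{Case 2: $j$ has a neighbour $l\succ j$ with $l\neq i$.}
First thread the multiple neighbours of $i$. We claim that $X_j$ now lies
in one component, without using the remaining arrows at $i$.

If $n_{jl}\ge2$, then $j$ is threaded when $l$ is treated, which connects
$X_j$. There is no circularity here: in all cases, including Case 3,
threading uses only edges chosen in the same step. If $n_{jl}=1$, then
$l$ is adjacent to $i$, and it is a multiple neighbour by the choice of
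$j$. So $X_l$ has just been connected, and $X_j$ injects into it. This
proves the claim.

Next anchor the arrow between $j$ and $i$. By the claim we may increase
$c$ by $b-1$. For every other simple neighbour $k$ of $i$ we have
$k\prec j$, and $X_k$ injects into $X_j$. So we may append its arrow. By
\eqref{eq:fund} the final counter is at least
\[
b-1+\tfrac12(2v_i-b)>v_i-1 ,
\]
and hence at least $v_i$.

\smallskip
\emph{Case 3: $i$ is the only neighbour of $j$ greater than $j$.}
Then $j$ arises in this way from no other summit. We choose the
injections into $X_i$ and $X_j$ together, with a single counter. For the
arrow between $j$ and $i$, send $z\in\{0,\dots,b-1\}$ to the position $z$
of $X_i$.

Let $A$ be the set of neighbours of $j$ other than $i$. Let $C$ be the
set of neighbours of $i$ outside $A\cup\{j\}$. For $k\in A\cup C$ we have
$m_k:=n_{ik}+n_{jk}\ge2$.

Thread each $k\in A$ using all its $m_k$ arrows to $i$ and $j$, and
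anchoring an arrow to $j$. Arrows to $j$ are read modulo $b$; they are
injective since $k\prec j$. We make one change to the rules: appending an
arrow to $j$ replaces $c$ by
\[
\max\bigl(c,\min(c+v_k,\,b-1)\bigr).
\]
Reduction modulo $b$ can only replace a position by an earlier one. So
$X_k$ and the positions $0,\dots,c$ still lie in one component. Let $c_1$
be the counter after $A$ has been treated. Then
\begin{equation}\label{eq:c1}
c_1\ge\sum_{k\in A}n_{ik}v_k,\qquad\text{and}\qquad
c_1=\sum_{k\in A}(m_k-1)v_k\ \text{ if }c_1<b-1 .
\end{equation}

Now thread each $k\in C$. The final counter is
$R=c_1+\sum_{k\in C}(m_k-1)v_k$. By \eqref{eq:fund} and \eqref{eq:c1},
\begin{equation}\label{eq:C}
\sum_{k\in C}m_kv_k\ge2v_i-b-c_1,\qquad\text{and so}\qquad
R\ge v_i-\tfrac12(b-c_1).
\end{equation}
If $R\ge v_i$ we are done.

Suppose instead that $u:=v_i-R>0$. By \eqref{eq:C} we have
$b-c_1\ge2u$. Hence $c_1<b-1$ and
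\begin{equation}\label{eq:u}
u\le b-1-c_1 .
\end{equation}
Using \eqref{eq:c1}, and \eqref{eq:fund} at both $i$ and $j$, we find
\[
R=\sum_{k\in A\cup C}(m_k-1)v_k
\ge\tfrac12\bigl((2v_i-b)+(2b-v_i)\bigr)=\tfrac12(v_i+b).
\]
It follows that $b<R<v_i$, and that $v_k\le R$ for $k\in A\cup C$. We may
therefore carry out the same construction with $X_i=\Z/R$. The final
counter then equals $|X_i|$. It remains to make $u$ vertices of $X_i$
heavy.

Consider the positions strictly between $c_1$ and $R$. None of them meets
an edge coming from $A$. Each meets exactly one appended edge and at most
one anchored edge coming from $C$. By \eqref{eq:C}, the number meeting an
anchored edge is
\[
\sum_{k\in C}v_k-1=\sum_{k\in C}m_kv_k-(R-c_1)-1
\ge u+(v_i-b)-1\ge u .
\]
Choose $u$ of these positions.

The elements $c_1+1,\dots,b-1$ of $X_j$ meet no edge coming from $A$, and
were not used to connect the positions. We redefine the injection
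$X_j\to X_i$ on them. By \eqref{eq:u} and $b<R$, we can send them to
distinct positions strictly between $c_1$ and $R$, including the $u$
chosen ones. Those $u$ positions now have degree exactly $3$, and we
declare them heavy. Then $|X_i|+u=v_i$.

\smallskip
Heavy vertices occur only over summits, so no two are adjacent. Thus $K$
is a $\bv$-graph satisfying \eqref{eq:goal}.
\end{proof}

\subsection{Ringel's problem}

Proposition~\ref{prop:graph} and Lemma~\ref{lem:cut} give two
inequivalent real lifts of a fundamental root. Lemma~\ref{lem:weyl}
carries them to each of its conjugates, and Proposition~\ref{prop:lifts}
turns them into tree modules. This proves the following.

\begin{theorem}\label{thm:local}
Let $\Gamma$ be any finite quiver without loops, and let $\bv$ be a
fundamental root. Suppose that no full subquiver of type $A_3$ in the
support of $\bv$ contains a local maximum of $\bv$. Then every root in
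the Weyl group orbit of $\bv$ is the dimension vector of at least two
non-isomorphic tree modules. \qed
\end{theorem}

Our main result is a consequence.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite quiver without loops. Assume that it has at most
three vertices, or that it has no full subquiver of type $A_3$. Then
every positive root is the dimension vector of a tree module, and every
positive imaginary root is the dimension vector of at least two
non-isomorphic tree modules.
\end{theorem}

\begin{proof}
Each $\be_i$ has a real lift. So every positive real root has one by
Lemma~\ref{lem:weyl}, and Proposition~\ref{prop:lifts} applies.

A quiver of type $A_3$ has no imaginary roots. Under either hypothesis,
therefore, the support of a fundamental root has no full subquiver of
type $A_3$. Now apply Theorem~\ref{thm:local}.
\end{proof}

\begin{remark}
Our tree modules are given by matrices with entries $0$ and $1$. They are
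thus defined over $\mathbb{Q}$ and absolutely indecomposable, so both
theorems hold over every field of characteristic zero.
\end{remark}

\subsection{Counting tree modules}
Kinser \cite{kinser} compared the number of tree modules with the value
at $1$ of the Kac polynomial $A_{\Gamma,\bv}$. On the following orbits
the two numbers agree, for any quiver without loops.

\begin{corollary}\label{cor:count}
Let $\bv$ be a positive root conjugate to the indicator vector $\bu$ of a
connected full subquiver $\Gamma'$. Then the number of isomorphism
classes of tree modules of dimension $\bv$ is the number of spanning
trees of $\Gamma'$, and equals $A_{\Gamma,\bv}(1)$.
\end{corollary}

\begin{proof}
Roots have connected support. So the equivalence classes of lifts of
$\bu$ correspond to the spanning trees of $\Gamma'$, and all these lifts
are real. By Lemma~\ref{lem:weyl} the same holds for $\bv$.
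Proposition~\ref{prop:lifts} then gives one tree module for each spanning
tree.

Conversely, the coefficient tree of a tree module lifts to $\tG$. So the
module is the push-down of an indecomposable representation of $\tG$. The
dimension vector of that representation is a lift of $\bv$. It is real,
and therefore determines the representation.

Finally, $A_{\Gamma,\bv}=A_{\Gamma,\bu}$ by \cite{kac}. By \cite{hs},
$A_{\Gamma,\bu}(q)$ is the specialization $T_{\Gamma'}(1,q)$ of the Tutte
polynomial, whose value at $q=1$ counts spanning trees.
\end{proof}

\section{Examples}

\subsection{A root that is not Schur}
Let $\Gamma$ be $1\rightrightarrows2\rightrightarrows3$ and let
$\bv=(1,3,1)=s_2(1,1,1)$. In a general representation, the two incoming
arrows span a plane in $E_2$. The common kernel of the two outgoing
arrows is a line not contained in this plane. That line splits off, so
$\bv$ is not a Schur root.

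The underlying graph has four spanning trees. Each gives a lift of
$(1,1,1)$, and $\tilde s_2$ takes it to the indicator vector of a path
\[
2\longleftarrow1\longrightarrow2\longrightarrow3\longleftarrow2 .
\]
By Corollary~\ref{cor:count}, the four labellings of this path by
distinct arrows give all the tree modules of dimension $\bv$. This agrees
with $A_{\Gamma,\bv}(q)=(q+1)^2$.

\subsection{Heavy vertices are needed}
Take $n_{12}=1$, $n_{23}=2$, $n_{13}=0$ and the fundamental root
$\bv=(4,8,6)$. A $\bv$-graph without heavy vertices has $18$ vertices and
at most $4+2\cdot6=16$ edges. It cannot be connected.

In \S\ref{ss:construction} we are in Case 3, with $i=2$, $j=1$, $c_1=0$,
$R=6$ and $u=2$. The graph $K$ is a cycle of length $12$ alternating
between $X_2$ and $X_3$, together with four leaves from $X_1$. Two of the
vertices carrying a leaf are heavy.

\subsection{The limit of the method}\label{ss:limit}
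If $\Gamma$ is a tree then $\tG=\Gamma$, and no imaginary root has a real
lift. The smallest example is the root $(2,1,1,1,1)$ of type
$\widetilde D_4$. It is a Schur root, and so it has tree modules by
\cite{weist-tree}. Imaginary roots of wild tree quivers that are not
Schur require a further idea.

\end{document}
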